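# Limits of F-pure thresholds: the sharp rate, and an ascending chain condition across all characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhatt, Hernández, Miller and Mustață proved that if F-pure thresholds $c_i$ in dimension $n$ and characteristic $p_i\to\infty$ converge to $c$, then $c$ is a log canonical threshold in dimension $n$. We prove that moreover
$$\limsup p_i(c-c_i)\le n-1,$$
with no assumption on the ideals, and that the constant $n-1$ is optimal. We extend the limit theorem and the bound to all jumping numbers. It follows that the numbers $\operatorname{fpt}+C/p$, taken over all characteristics at once, satisfy the ascending chain condition if $C>n-1$ and fail it if $C<n-1$. We also obtain the ascending chain condition for the $\ell$-th jumping number in characteristic zero.

## 1. Introduction

Fix $n\ge1$. Let $k$ be an algebraically closed field, let $R=k[[x_1,\dots,x_n]]$ with maximal ideal $\mathfrak m$, and let $\mathfrak a\subseteq\mathfrak m$ be an ideal. For $t>0$, let $I(\mathfrak a^t)$ denote the multiplier ideal $\mathcal J(\mathfrak a^t)$ in characteristic zero and the test ideal $\tau(\mathfrak a^t)$ in positive characteristic. Both are zero if $\mathfrak a=0$. For $\ell\ge1$ put
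$$\kappa_\ell(\mathfrak a)=\inf\{t>0:\ \dim_k R/I(\mathfrak a^t)\ge\ell\}\in[0,n+\ell-1].$$
This is the $\ell$-th jumping number counted with multiplicity, as in [ELSV]. In particular, $\kappa_1$ is the log canonical threshold or the F-pure threshold.

Let $T_{n,\ell}(p)$ be the set of all $\kappa_\ell(\mathfrak a)$ in characteristic $p\ge0$. By [dFM], $T_{n,1}(0)$ is the set $\mathrm{Lct}_n$ of log canonical thresholds of proper ideals on smooth $n$-folds. We put $\mathrm{Lct}_0=\{0\}$. For $p>0$, the set $T_{n,1}(p)$ contains the set $\mathrm{Fpt}(p)_n$ of F-pure thresholds on smooth $n$-folds over perfect fields as a dense subset [BHMM, §2].

### Previous results

* **Limits.** The limit points of sequences $c_p\in\mathrm{Fpt}(p)_n$, as $p\to\infty$, are exactly the elements of $\mathrm{Lct}_n$ [BHMM, Theorem 1.1]. This is deduced from a comparison of test ideals and multiplier ideals for *bounded degree* and *fixed exponent* [BHMM, Theorem 4.1], which builds on Hara–Yoshida [HY]. It gives no rate of convergence.

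* **Rates for the reductions of one fixed ideal.** Mustață and Zhang [MZ] proved $\operatorname{lct}(\mathfrak a)-\operatorname{fpt}(\mathfrak a_p)\le C(\mathfrak a)/p$ for $p\gg0$. Mustață [Mu, §3], extending a result of Dodd [Do], obtained the bound $n/p$ for principal ideals. For arbitrary ideals he obtained $dn/p$, where $d$ is any integer greater than $\operatorname{lct}(\mathfrak a)$. Both [MZ] and [Mu] also treat higher jumping numbers. The constant $n-1$ was known for quasi-homogeneous isolated hypersurface singularities [HNWZ]. In all these statements, $p$ must be large in terms of the ideal.

* **The ascending chain condition (ACC) in one characteristic.** The set $T_{n,1}(0)$ satisfies ACC by de Fernex–Ein–Mustață [dFEM1]; see [HMX] for singular varieties. For each fixed prime $p$, the set $T_{n,1}(p)$ satisfies ACC by Sato [Sa, Theorem 1.2].

### New results

**Theorem A.** Fix $n,\ell\ge1$.

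1. Let $p_i\to\infty$ be primes, and let $c_i\in T_{n,\ell}(p_i)$ converge to $c$. Then $c\in T_{n,\ell}(0)$ and
$$\limsup_{i\to\infty}\ p_i(c-c_i)\le n-1.$$
2. For every $c\in T_{n,\ell}(0)$, we have $\operatorname{dist}(c,T_{n,\ell}(p))\to0$ as $p\to\infty$.
3. For $\ell=1$, the constant $n-1$ cannot be lowered, even for principal ideals.
4. If $\ell=1$ and $c\notin\mathrm{Lct}_{n-1}$ in (1), then $c_i\le c$ for $i\gg0$. Hence $|c-c_i|\le(n-1+o(1))/p_i$.

The case $\ell=1$ of (1) and (2), without the inequality, is the main theorem of [BHMM]. The inequality applies to arbitrary sequences of ideals, whose degrees may grow at any speed relative to $p_i$. Even for the reductions of one ideal, it lowers the constants $n$ and $dn$ of [Mu] to $n-1+o(1)$.

The hypothesis in (4) is necessary. If $c\in\mathrm{Lct}_{n-1}$, then $c+1/e\in\mathrm{Lct}_n$ for all integers $e\geq1$, so by (2) convergence to $c$ from above can be arbitrarily slow.

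**Corollary B.** The set
$$\{\,c+C/p:\ p\text{ prime},\ c\in T_{n,1}(p)\,\}$$
satisfies ACC if $C>n-1$, and does not satisfy ACC if $C<n-1$.

We do not decide the case $C=n-1$.

**Corollary C.** For all $n$ and $\ell$, the set $T_{n,\ell}(0)$ is closed and satisfies ACC.

For $\ell=1$ this recovers the theorem of [dFEM1], which is not used in the proof.

These results follow from a statement about ideals. Let $k_i$ be algebraically closed fields of characteristic $p_i\to\infty$. Fix a non-principal ultrafilter on $\mathbb N$; "almost all" refers to it. The ultraproduct $k$ of the $k_i$ is algebraically closed of characteristic zero. Put $R_i=k_i[[x_1,\dots,x_n]]$ and $R=k[[x_1,\dots,x_n]]$.

Taking classes coefficient by coefficient gives a surjective ring homomorphism $\prod_iR_i\to R$, which commutes with each $\partial_j=\partial/\partial x_j$. We call the image of a sequence its *limit*, and we call the sequence a *lift* of its limit. For ideals $I_i\subseteq R_i$, let $(I_i)_\#\subseteq R$ be the image of $\prod_i I_i$. This is the construction used in [dFM] and [Sa]. Finally, write $\mathcal J(\mathfrak a^{\lambda-})=\mathcal J(\mathfrak a^{\lambda-\varepsilon})$ for $0<\varepsilon\ll1$.

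**Theorem D.** Let $\mathfrak a_i\subset R_i$ be arbitrary proper ideals, and let $\mathfrak a=(\mathfrak a_i)_\#$. Let $t_i>0$ converge to $\lambda>0$. Then
$$\mathcal J(\mathfrak a^\lambda)\subseteq\big(\tau(\mathfrak a_i^{t_i})\big)_\#\subseteq\mathcal J(\mathfrak a^{\lambda-}).$$
If there is $\delta>0$ such that $t_i\le\lambda-(n-1+\delta)/p_i$ for almost all $i$, then the second inclusion is an equality.

### Method

Truncating in degree $d$, as in [BHMM], changes a threshold by up to $n/d$. This is too coarse to detect terms of order $1/p$.

Instead, we prove a functional equation of Bernstein–Sato type for the limit ideal (§3). It holds only approximately in $R_i$. A pigeonhole argument and an induction on the exponent show that the error never dominates (§4).

The use of functional equations modulo $p$ comes from Mustață–Takagi–Watanabe [MTW]. Mustață [Mu] applied it to rates for a fixed ideal, together with the passage to an element of a power of the ideal. The complex in §3 is the standard one computing a $D$-module direct image. The bound $n-1$ is modelled on the generation level of Hodge filtrations, studied by Saito and by Mustață–Popa [MP].

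## 2. Quoted results and elementary facts

We write $\mathfrak m$ for the maximal ideal of any of the power series rings.

**Multiplier ideals** (see [JM, §1]). In characteristic zero and for $\mathfrak a\ne0$, the ideal $\mathcal J(\mathfrak a^t)$ consists of those $h\in R$ with
$$v(h)+A(v)>t\,v(\mathfrak a)$$
for all divisorial valuations $v$, where $A$ is the log discrepancy. It suffices to test the divisors on one log resolution. Replacing $>$ by $\ge$ gives $\mathcal J(\mathfrak a^{t-})$. The jumping numbers are rational and discrete. Multiplier ideals commute with regular morphisms, in particular with completion and with extension of the coefficient field.

**Test ideals** (see [BMS, §2]). In characteristic $p$, let $\mathfrak b^{[1/q]}$ be the smallest ideal $J$ with $\mathfrak b\subseteq J^{[q]}$. Then $\tau(\mathfrak a^t)=(\mathfrak a^{\lceil tq\rceil})^{[1/q]}$ for $q=p^e\gg0$. Test ideals increase with $\mathfrak a$, and they are decreasing and right-continuous in $t$. The definition gives the following, for integers $r\geq 0$ and $d\geq1$.

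* **(T1)** $\mathfrak a^r\,\tau(\mathfrak a^t)\subseteq\tau(\mathfrak a^{t+r})$.
* **(T2)** $\tau(\mathfrak a^{pt})\subseteq\tau(\mathfrak a^t)^{[p]}$.
* **(T3)** For $g\in R$ and an ideal $Q$, we have $\tau(g^{r/p})\subseteq Q$ if and only if $g^r\in Q^{[p]}$.
* **(T4)** If $d(t'-t)\ge n$, then $\tau((\mathfrak a+\mathfrak m^d)^{t'})\subseteq\tau(\mathfrak a^t)+\mathfrak m^{\lfloor d(t'-t)\rfloor-n+1}$.

For (T4), use $(\mathfrak a+\mathfrak b)^{\lceil t'q\rceil}\subseteq\mathfrak a^{\lceil tq\rceil}+\mathfrak b^{\lceil(t'-t)q\rceil}$, together with $\tau(\mathfrak m^u)=\mathfrak m^{\lfloor u\rfloor-n+1}$ for $u\ge n$.

**Limits.** A sequence $(h_i)$ has limit in $\mathfrak m^d$ if and only if $h_i\in\mathfrak m^d$ for almost all $i$. The operation $\#$ preserves sums and inclusions. The ring $R/((I_i)_\#+\mathfrak m^d)$ is the ultraproduct of the rings $R_i/(I_i+\mathfrak m^d)$.

By Nakayama's lemma, an ideal $I$ has colength at least $\ell$ if and only if $I+\mathfrak m^\ell$ does. Therefore
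$$\dim_k R/(I_i)_\#\ge\ell\iff\dim_{k_i}R_i/I_i\ge\ell\ \text{ for almost all }i.\tag{2.1}$$

**The bounded-degree comparison** [BHMM, Theorem 4.1]. Let $\mathfrak b_i\subseteq k_i[x_1,\dots,x_n]$ be nonzero ideals generated in bounded degree, and let $\mathfrak b\subseteq k[x_1,\dots,x_n]$ be the corresponding ideal. For each fixed $t$, the ultraproduct of the ideals $\tau(\mathfrak b_i^t)$ is generated by $\mathcal J(\mathfrak b^t)$.

The ideals $\mathfrak a_i+\mathfrak m^d$ are generated by polynomials of degree at most $d$. Test ideals and multiplier ideals commute with completion. So, with $\mathfrak a=(\mathfrak a_i)_\#$,
$$\big(\tau((\mathfrak a_i+\mathfrak m^d)^t)\big)_\#=\mathcal J((\mathfrak a+\mathfrak m^d)^t).\tag{2.2}$$

**Principalization** [Te, Theorem 1.1.11]. Let $X$ be a regular excellent integral $\mathbb Q$-scheme and $\mathfrak b$ a nonzero ideal. There is a sequence of blow-ups $Y\to X$, with centers over $V(\mathfrak b)$, such that $Y$ is regular and $\mathfrak b\mathcal O_Y$ defines a divisor with simple normal crossing (snc) support. The construction is functorial for regular morphisms.

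**Vanishing** ([Ha, Corollary 3.8]; see also [BHMM, §4]). Let $S$ be a smooth projective variety in characteristic zero and $E'$ a reduced snc divisor. Let $G'$ be an ample $\mathbb Q$-divisor whose fractional part is supported on $E'$. Then
$$H^q\big(S,\Omega^j_S(\log E')(\lceil G'\rceil-E')\big)=0\qquad\text{for }j+q>\dim S.\tag{2.3}$$

## 3. A functional equation for formal power series

In this section $k$ is algebraically closed of characteristic zero, $R=k[[x_1,\dots,x_n]]$, $X=\operatorname{Spec}R$, and $K=\operatorname{Frac}R$. Fix an ideal $0\ne\mathfrak a\subseteq\mathfrak m$.

### 3.1. The resolution

Let $\pi:Y\to X$ be the functorial principalization of $\mathfrak a\mathfrak m$. Both factors become invertible, say
$$\mathfrak a\mathcal O_Y=\mathcal O_Y(-F),\qquad\mathfrak m\mathcal O_Y=\mathcal O_Y(-Z).$$
The support of $F$ is snc and contains both the exceptional locus and the support of $Z$. The components of $Z$ are smooth projective $k$-varieties. Every closed point of $Y$ lies on $Z$.

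**Lemma 3.1.** Let $S$ be a component of $F$ and $v=\operatorname{ord}_S$. For all $h\in K$ and all $j$,
$$v(\partial_jh)\ge v(h)-v(\mathfrak a).$$

*Proof.* Choose $f\in\mathfrak a$ with $v(f)=v(\mathfrak a)$, and put $\xi=f\partial_j$. Since $\xi(R)\subseteq\mathfrak a\subseteq\mathfrak m$, the derivation $\xi$ preserves $\mathfrak a$ and $\mathfrak m$. Hence the automorphism $\sigma=\exp(u\xi)$ of $R[[u]]$ preserves $\mathfrak a\mathfrak mR[[u]]$.

The map $R\to R[[u]]$ is regular. By functoriality, $\sigma$ lifts to an automorphism of $Y'=Y\times_X\operatorname{Spec}R[[u]]$. On $Y=\{u=0\}$ this lift is an automorphism over $X$, so it is the identity.

Let $\eta$ be the generic point of $S$. Then $h\mapsto(\sigma h-h)/u\bmod u$ is a derivation of $\mathcal O_{Y,\eta}$ extending $\xi$. Thus $\xi$ preserves $\mathcal O_{Y,\eta}$. It also preserves $\mathfrak a\mathcal O_{Y,\eta}=(z^e)$, where $z$ is a uniformizer and $e\ge1$. In characteristic zero this forces $\xi(z)\in(z)$. Hence $v(\xi h)\ge v(h)$ for all $h\in K$. ∎

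Fix an integer $M\ge1$. Let $g$ be a general $k$-linear combination of generators of $\mathfrak a^M$, and write
$$\Delta=\operatorname{div}_Y(g)=MF+H.$$
Apply Bertini's theorem to the strata of $F$ contained in $Z$. Since these contain all closed points of $Y$, we find that $H$ is regular (possibly empty), that it shares no component with $F$, and that $E:=\Delta_{\rm red}$ is snc. In particular,
$$\mathcal J(g^t)=\mathcal J(\mathfrak a^{Mt})\qquad\text{for }0<t<1.\tag{3.1}$$

We use differential forms as in [dFEM2, Appendix A]. For $\varphi\in K$, put $d\varphi=\sum_j\partial_j\varphi\,dx_j$. Let $\Omega_Y\subset\bigoplus_jK\,dx_j$ be the $\mathcal O_Y$-module generated by $d\mathcal O_Y$. It is coherent of rank $n$. At a closed point with regular parameters $z_1,\dots,z_n$, the $dz_j$ generate it by Nakayama's lemma, so they form a basis.

Logarithmic forms and residue sequences therefore have their usual local descriptions. The form $dx=dx_1\wedge\dots\wedge dx_n$ vanishes to order $A(\operatorname{ord}_S)-1$ along a prime divisor $S\subset Y$.

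**Lemma 3.2.** For every rational $\beta>0$,
$$H^q\big(Y,\Omega^j_Y(\log E)(-\lceil\beta\Delta\rceil)\big)=0\qquad\text{if }j+q>n.$$

*Proof.* Since $\pi$ is a composite of blow-ups with centers over $V(\mathfrak a)$, there is an ample divisor $G_*$ supported on $E$. Choose a rational $\varepsilon'>0$ such that $\Delta+\varepsilon'G_*$ has positive coefficient along every component of $E$. Since $\Delta$ is principal, for small rational $\varepsilon>0$ the divisor
$$G=-\beta\Delta+\varepsilon(\Delta+\varepsilon'G_*)$$
is ample and satisfies $\lceil G\rceil-E=-\lceil\beta\Delta\rceil$.

Both properties survive a small rational perturbation of the coefficients of $G$. After such a perturbation, for each real $t$ at most one component of $Z$ has an integer coefficient in $G_t:=G-tZ$. For rational $t\ge0$ the divisor $G_t$ is ample, because $\mathcal O_Y(-Z)$ is globally generated.

Put $\mathcal F_t=\Omega_Y^j(\log E)(\lceil G_t\rceil-E)$. This decreasing family of sheaves changes only at a discrete set of rational $t>0$. At such a $t$, exactly one component $S$ of $Z$ has an integer coefficient in $G_t$, and there is an exact sequence
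$$0\to\mathcal F_t\to\mathcal F_{t-}\to\mathcal F_t(S)|_S\to0.$$

Put $E'=(E-S)|_S$ and $G'=G_t|_S$, where the integer multiple of $S$ is restricted as a divisor class. By the residue sequence, the last term is an extension of the two sheaves
$$\Omega_S^{j'}(\log E')(\lceil G'\rceil-E'),\qquad j'=j-1,\ j.$$
Their $H^q$ vanishes by (2.3), since $j'+q>n-1$. Hence $H^q(\mathcal F_t)\to H^q(\mathcal F_0)$ is surjective for all $t\ge0$.

For integers $t\ge0$ we have $\mathcal F_t=\mathfrak m^t\mathcal F_0$. So all the maps $H^q(\mathcal F_0)\to H^q(\mathcal F_0/\mathfrak m^t\mathcal F_0)$ are zero. Since $R$ is complete, the theorem on formal functions gives $H^q(\mathcal F_0)=0$. ∎

### 3.2. The equation

Let $D=R\langle\partial_1,\dots,\partial_n\rangle$, and let $D_{\le r}$ denote the operators of order at most $r$. These are free left $R$-modules. The ring $D[s]$ acts on $K[s]g^s$ in the usual way.

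**Proposition 3.3.** Let $N$ be a positive common multiple of the coefficients of $\Delta$. Let $\beta\ge n+1$ be rational, and put
$$\theta=M(\beta+n-1)-(n-1).$$
There is an identity, with a finite sum on the right,
$$b(s)\,g^s=\sum_\alpha P_\alpha(s)\big(h_\alpha\,g^{s-n+1}\big),\tag{3.2}$$
in which

* $b(s)$ is a product of factors $s+\gamma$ with $\gamma\in\frac1N\mathbb Z$ and $0<\gamma<\beta$;
* $P_\alpha(s)\in D[s]$;
* $h_\alpha\in g^nR\cap\mathcal J(\mathfrak a^{\theta-})$.

*Proof.* For a divisor $L$ supported on $E$, put
$$\mathcal A_L^j=\Omega^j_Y(\log E)(-L)[s],\qquad C_L^j=\mathcal A^j_L\otimes_RD.$$
Define
$$\nabla(w\otimes P)=\Big(dw+s\frac{dg}{g}\wedge w\Big)\otimes P+\sum_{a=1}^n(dx_a\wedge w)\otimes\partial_aP.$$
Then $C_L^\bullet$ is the de Rham complex of an integrable logarithmic connection, and it is a complex of right $D[s]$-modules.

Its terms are quasi-coherent, so its hypercohomology is computed by the Čech complex of a finite affine cover of $Y$. Write a total $n$-cocycle as $z=(z_0,\dots,z_n)$, with $z_j\in\check C^{n-j}(C_L^j)$.

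*Step 1: an evaluation map.* Let $P\mapsto P^*$ be the anti-involution of $D[s]$ that fixes $R[s]$ and sends $\partial_a$ to $-\partial_a$. On local sections of $C_L^n$ define
$$\operatorname{ev}(\varphi\,dx\otimes P)=P^*(\varphi g^s)\in K[s]g^s.$$
If $w$ is an $(n-1)$-form and $dx_a\wedge w=\varphi_a\,dx$, then $d(g^sw)=\sum_a\partial_a(\varphi_ag^s)\,dx$. It follows that $\operatorname{ev}\circ\nabla=0$.

Hence, for a total cocycle $z$, the value $\operatorname{ev}(z_n(U))$ does not depend on the member $U$ of the cover, and it is zero if $z$ is a coboundary. We obtain maps
$$\operatorname{ev}:\mathbb H^n(C_L^\bullet)\to K[s]g^s.$$
They are compatible with the inclusions between the complexes $C_L^\bullet$, and they satisfy $\operatorname{ev}(zP)=P^*\operatorname{ev}(z)$. The global section $dx\otimes1$ of $C_E^n$ defines a class with value $g^s$.

*Step 2: the polynomial $b$.* Let $S$ be a component of $E$, with coefficient $e$ in $L$ and coefficient $N_S$ in $\Delta$. Take local coordinates adapted to $E$, with $S=\{y=0\}$, and let $\iota$ be contraction with $y\partial_y$.

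By Cartan's formula, $\nabla\iota+\iota\nabla$ acts on $C_L^\bullet/C_{L+S}^\bullet$ as multiplication by $e+N_Ss$. Indeed, the monomial generator of $\mathcal O_Y(-L)$ contributes $e$, and $s\,dg/g$ contributes $N_Ss$ modulo $y$. All other terms are divisible by $y$.

So $e+N_Ss$ kills the cohomology sheaves of the quotient complex, and a power of it kills the hypercohomology. That power maps $\mathbb H^n(C_L^\bullet)$ into the image of $\mathbb H^n(C_{L+S}^\bullet)$.

Now pass from $L=E$ to $L=\lceil\beta\Delta\rceil$ by adding one component at a time. At each step $1\le e<\beta N_S$. We obtain a polynomial $b$ of the stated form with
$$b(s)g^s\in\operatorname{ev}\big(\mathbb H^n(C^\bullet_{\lceil\beta\Delta\rceil})\big).\tag{3.3}$$
From now on $L=\lceil\beta\Delta\rceil$, and we omit the subscript.

*Step 3: generators of order at most $n-1$.* Call a total $n$-cocycle $z$ *small* if $z_n\in\check C^0(\mathcal A^n)\otimes_RD_{\le n-1}$. We claim that the classes of small cocycles generate $\mathbb H^n(C^\bullet)$ as a right $D$-module.

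Let $1\le j\le n$, and let $w\in\check C^{n-j}(\mathcal A^j)$ be a Čech cocycle. We extend $w_j=w\otimes1$ to a total cocycle
$$\widetilde w=(0,\dots,0,w_j,\dots,w_n),\qquad w_r\in\check C^{n-r}(\mathcal A^r)\otimes_RD_{\le r-j}.$$
Suppose $w_j,\dots,w_r$ have been constructed, with $r<n$. The obstruction to finding $w_{r+1}$ is the class of $\nabla w_r$ in
$$H^{n-r}(Y,\mathcal A^{r+1})\otimes_RD_{\le r+1-j}.$$
This group vanishes by Lemma 3.2. So $\widetilde w$ exists, and it is small because $j\ge1$.

Now let $z$ be any total $n$-cocycle. The fibers of $\pi$ have dimension at most $n-1$, so $H^n(Y,\mathcal A^0)=0$. After subtracting a coboundary we may assume $z_0=0$.

Let $z_j$ be the first nonzero component. Write $z_j=\sum_I w_I\otimes\partial^I$, where $I$ runs over multi-indices. Each $w_I$ is a Čech cocycle. Subtracting $\sum_I\widetilde{w_I}\,\partial^I$ removes $z_j$ and leaves the earlier components zero. Repeating this proves the claim.

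*Step 4: the value of a small cocycle.* Let $z$ be small, and write $\operatorname{ev}(z)=h(s)g^{s-n+1}$ with $h(s)\in K[s]$. By (3.3) and Step 3, it remains to show that the coefficients of $h(s)$ lie in $g^nR\cap\mathcal J(\mathfrak a^{\theta-})$.

Let $S$ be a prime divisor on $Y$. Extend $v=\operatorname{ord}_S$ to $K[s]$ by taking the minimum over the coefficients. Compute $\operatorname{ev}(z)$ on a member $U$ of the cover that meets $S$. It is a sum of terms $\pm\partial^I(\varphi g^s)$ with $|I|\le n-1$ and $\varphi\,dx\in\mathcal A^n(U)$. Thus $v(\varphi)\ge0$ if $S\not\subset E$, and
$$v(\varphi)+A(v)\ge\beta v(g)\qquad\text{if }S\subset E.$$
Each derivative $\partial_a$ replaces $\varphi$ by $\partial_a\varphi+s\varphi\,\partial_ag/g$.

Suppose first that $S$ is the strict transform of a prime divisor of $X$. Then $A(v)=1$, and each $\partial_a$ preserves the valuation ring and lowers $v$ by at most $1$. If $v(g)=0$, we get $v(h)\ge0$. If $v(g)\ge1$, we get
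$$v(h)\ge\beta v(g)-1-(n-1)+(n-1)v(g)\ge2n\,v(g)-n\ge n\,v(g).$$
Since $R$ is normal, $h(s)\in g^nR[s]$.

Suppose next that $S$ is a component of $F$. Then $v(g)=Mv(\mathfrak a)$. By Lemma 3.1, each derivative lowers $v$ by at most $v(\mathfrak a)$. Hence
$$v(h)+A(v)\ge\beta v(g)-(n-1)v(\mathfrak a)+(n-1)v(g)=\theta\,v(\mathfrak a).$$
So the coefficients of $h(s)$ lie in $\mathcal J(\mathfrak a^{\theta-})$. ∎

## 4. Proof of Theorem D

We first remove the degree bound for a fixed exponent.

**Lemma 4.1.** Let $\mathfrak a_i\subset R_i$ be proper ideals and $\mathfrak a=(\mathfrak a_i)_\#$. For every $t>0$,
$$\mathcal J(\mathfrak a^t)\subseteq\big(\tau(\mathfrak a_i^t)\big)_\#\subseteq\mathcal J(\mathfrak a^{t-}).$$

*Proof.* Choose $t'>t$ with $\mathcal J(\mathfrak a^{t'})=\mathcal J(\mathfrak a^t)$. By (2.2) and (T4), for large $d$,
$$\mathcal J(\mathfrak a^t)\subseteq\mathcal J((\mathfrak a+\mathfrak m^d)^{t'})\subseteq\big(\tau(\mathfrak a_i^t)\big)_\#+\mathfrak m^{\lfloor d(t'-t)\rfloor-n+1}.$$
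Krull's intersection theorem gives the first inclusion.

Let $h\in(\tau(\mathfrak a_i^t))_\#$. By (2.2), $h\in\mathcal J((\mathfrak a+\mathfrak m^d)^t)$ for all $d$. If $\mathfrak a=0$, this forces $h=0$. So assume $\mathfrak a\ne0$ and $h\neq0$. Taking $d$ large gives
$$w(h)+A(w)>t\,w(\mathfrak a)\tag{4.1}$$
for every divisorial valuation $w$ centered at $\mathfrak m$.

On the resolution of §3.1, let $S$ be a component of $F$ and $v=\operatorname{ord}_S$. We must show that $v(h)+A(v)\ge t\,v(\mathfrak a)$. If $S\subset Z$, this follows from (4.1).

Otherwise $S$ meets a component $S'$ of $Z$. At a generic point of $S\cap S'$, let $w_e$ be the monomial valuation with weights $(e,1)$ along $(S,S')$, where $e$ is a positive integer. It is divisorial and centered at $\mathfrak m$. As $e\to\infty$, the numbers $w_e(h)/e$, $A(w_e)/e$ and $w_e(\mathfrak a)/e$ tend to $v(h)$, $A(v)$ and $v(\mathfrak a)$. So (4.1) gives the required inequality. ∎

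Applying Lemma 4.1 at $t=\lambda\pm\varepsilon$, for small $\varepsilon>0$, gives the two inclusions of Theorem D.

We now prove the equality. We may assume $0<\delta<1$. We may also assume that $\mathfrak a\ne0$ and $\lambda\in\mathbb Q$, since otherwise $\mathcal J(\mathfrak a^\lambda)=\mathcal J(\mathfrak a^{\lambda-})$.

Suppose that equality fails. By Krull's theorem there is $\nu\ge1$ such that the ideals $Q_i=\tau(\mathfrak a_i^{t_i})+\mathfrak m^\nu$ satisfy
$$\mathcal J(\mathfrak a^{\lambda-})\not\subseteq(Q_i)_\#.\tag{4.2}$$

### Step 1: choice of constants

Choose an integer $M>\lambda$ and put $\mu=\lambda/M\in(0,1)$. Choose $g\in\mathfrak a^M$ as in §3.1, and a lift $(g_i)$ of $g$ with $g_i\in\mathfrak a_i^M$. Choose $N$ as in Proposition 3.3 with, in addition, $N\mu\in\mathbb Z$. Put
$$r_i^*=\lfloor p_i\mu\rfloor-n-1.$$
The numbers $p_i\mu-r_i^*$ lie in the finite set $[n+1,n+2)\cap\frac1N\mathbb Z$. So they take a single value $\beta$ for almost all $i$.

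Fix an identity (3.2) for this $\beta$. Choose an integer $B\ge1$ with $B\ge n-1+\operatorname{ord}P_\alpha$ for all $\alpha$. Set
$$C_0=8NBn\nu,\qquad d=BC_0+1.$$
These constants do not depend on $i$.

### Step 2: two approximate equations

Lift the finitely many coefficients of each $P_\alpha$ to obtain operators $P_{\alpha,i}(s)$ on $R_i$ of no larger order. Let $(h_{\alpha,i})$ be any lifts of the $h_\alpha$. For $p_i>N$ and every integer $r\ge B$, the Leibniz rule gives
$$b(r)g_i^r=\sum_\alpha P_{\alpha,i}(r)\big(h_{\alpha,i}\,g_i^{r-n+1}\big)+\rho_i(r)\,g_i^{r-B}.\tag{4.3}$$

Here $\rho_i(s)\in R_i[s]$ is given by a polynomial expression over $\mathbb Z[1/N]$, independent of $i$, in $s$, the coefficients of the $P_{\alpha,i}$, and the derivatives of $g_i$ and the $h_{\alpha,i}$. By (3.2), the same expression vanishes in $R[s]$. So each of the finitely many coefficients of $\rho_i(s)$ has limit zero. Consequently, for almost all $i$,
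$$\rho_i(r)\in\mathfrak m^d\quad\text{for all integers }r.\tag{4.4}$$

We use two choices of lifts of the $h_\alpha$.

* **(I)** Lifts with $h_{\alpha,i}\in g_i^nR_i$. These exist because $h_\alpha\in g^nR$.
* **(II)** Lifts with $h_{\alpha,i}\in\tau(\mathfrak a_i^{\theta-\delta})$. These exist by Lemma 4.1, because $h_\alpha\in\mathcal J(\mathfrak a^{\theta-})\subseteq\mathcal J(\mathfrak a^{\theta-\delta})$.

### Step 3: a range of non-vanishing

Put $\mu'=\mu-\frac1{4N}>0$. By (3.1), and by Lemma 4.1 applied to the principal ideals $g_iR_i$,
$$\mathcal J(\mathfrak a^{\lambda-})\subseteq\mathcal J(\mathfrak a^{M\mu'})=\mathcal J(g^{\mu'})\subseteq\big(\tau(g_i^{\mu'})\big)_\#.$$
By (4.2), $\tau(g_i^{\mu'})\not\subseteq Q_i$ for almost all $i$. For those $i$, (T3) gives
$$g_i^r\notin Q_i^{[p_i]}\qquad\text{for }0\le r\le p_i\mu'.\tag{4.5}$$

Now fix one index $i$ satisfying all the conditions above, including (4.4) for both choices of lifts and the hypothesis on $t_i$. We take $p=p_i$ large in terms of $N$, $B$ and $n$. Write $r^*=r_i^*$.

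### Step 4: numerical inequalities

Let $W=R_i/Q_i^{[p]}$. Derivations preserve $Q_i^{[p]}$, so the $\partial_a$ act on $W$. Also $\mathfrak m^{n\nu p}W=0$. For $w\in W$ put
$$\|w\|=\max\{j\ge0:\mathfrak m^jw\ne0\},\qquad\|0\|=-\infty.$$
Then
$$\|w+w'\|\le\max(\|w\|,\|w'\|),\qquad\|hw\|\le\|w\|-j\ \ (h\in\mathfrak m^j),\qquad\|\partial_aw\|\le\|w\|+1.$$
The last inequality follows from $h\,\partial_aw=\partial_a(hw)-(\partial_ah)w$.

Put $e_r=\|g_i^r\|$. This sequence is non-increasing and bounded above by $n\nu p$.

Let $r\ge B$ be an integer with $p(\mu-\frac1N)\le r\le r^*$, and let $s+\gamma$ be a factor of $b$. Since $0<\gamma<\beta=p\mu-r^*$, the integer $N(r+\gamma)$ lies strictly between $p(N\mu-1)$ and $pN\mu$. These are consecutive multiples of $p$. Hence $b(r)\ne0$ in $k_i$.

For all such $r$, equation (4.3) with the lifts (I), together with (4.4), gives
$$e_r\le\max\{\,e_{r+1}+B,\ e_{r-B}-d\,\}.\tag{4.6}$$

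Next take $r=r^*$ and use the lifts (II). We have
$$\theta-\delta+M(r^*-n+1)=M(\beta+r^*)-(n-1+\delta)=p\lambda-(n-1+\delta)\ge pt_i.$$
By (T1) and (T2),
$$h_{\alpha,i}\,g_i^{r^*-n+1}\in\tau(\mathfrak a_i^{pt_i})\subseteq Q_i^{[p]}.$$
So the sum in (4.3) vanishes in $W$, and
$$e_{r^*}\le e_{r^*-B}-d.\tag{4.7}$$

### Step 5: slow decrease propagates

Consider the interval $[\,p(\mu-\frac1{2N}),\ p(\mu-\frac1{4N})\,]$. By (4.5), $0\le e_r\le n\nu p$ for all integers $r$ in it. Since $p$ is large, the interval lies to the left of $r^*$, and it contains at least $p/(8NB)$ consecutive blocks of length $B$ with integer endpoints. One of these blocks, say $[r_0-B,r_0]$, therefore satisfies
$$e_{r_0-B}-e_{r_0}\le C_0.$$

We claim that every integer $r$ with $r_0\le r\le r^*$ satisfies
$$e_r\ge0\qquad\text{and}\qquad e_{j-1}-e_j\le C_0\ \text{ for }r-B<j\le r.\tag{4.8}$$
This holds for $r=r_0$. Whenever it holds for $r$, we have
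$$e_{r-B}-d\le e_r+BC_0-d<e_r.\tag{4.9}$$
If $r<r^*$, then (4.6) and (4.9) force $e_r\le e_{r+1}+B$. Thus $e_{r+1}\ne-\infty$, which means $e_{r+1}\ge0$. Moreover $e_r-e_{r+1}\le B\le C_0$. This proves (4.8) for $r+1$, and the claim follows by induction.

In particular (4.9) holds for $r=r^*$. This contradicts (4.7) and proves Theorem D. ∎

## 5. Proofs of Theorem A and the corollaries

Let $\mathfrak a_i\subset R_i$ be proper ideals and $\mathfrak a=(\mathfrak a_i)_\#$. Let $c$ be the limit of the bounded sequence $\kappa_\ell(\mathfrak a_i)$ along the ultrafilter. By Lemma 4.1 and (2.1), the ideal $\mathcal J(\mathfrak a^t)$ has colength at least $\ell$ for $t>c$, and $\mathcal J(\mathfrak a^{t-})$ has colength less than $\ell$ for $0<t<c$. Hence
$$\kappa_\ell(\mathfrak a)=c.\tag{5.1}$$

**Proof of Theorem A(1).** Write $c_i=\kappa_\ell(\mathfrak a_i)$. By (5.1), $c\in T_{n,\ell}(0)$. The inequality is trivial if $c=0$, so let $c>0$ and suppose that it fails.

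After passing to a subsequence, there is $\delta>0$ with $0<c_i\le c-(n-1+\delta)/p_i$ for all $i$. Let $\mathfrak a$ be the limit ideal of this subsequence. Theorem D gives
$$\big(\tau(\mathfrak a_i^{c_i})\big)_\#=\mathcal J(\mathfrak a^{c-}).$$
The left side has colength at least $\ell$, by right-continuity of test ideals and (2.1). The right side has colength less than $\ell$, by (5.1). This is a contradiction. ∎

**Proof of Theorem A(2).** Let $c=\kappa_\ell(\mathfrak b)$ in characteristic zero. Suppose that $\operatorname{dist}(c,T_{n,\ell}(p_i))\ge\varepsilon>0$ for some primes $p_i\to\infty$. Take $k_i=\overline{\mathbb F}_{p_i}$. Their ultraproduct $k$ is uncountable.

Finitely many generators of $\mathfrak b$ have all their coefficients in a countable field, which embeds in $k$. Extension of the coefficient field does not change $\kappa_\ell$, so we may assume $\mathfrak b\subset R$. Lifting the generators to elements of the maximal ideals gives proper ideals $\mathfrak b_i$ with $(\mathfrak b_i)_\#=\mathfrak b$. By (5.1), $\kappa_\ell(\mathfrak b_i)$ tends to $c$ along the ultrafilter, a contradiction. ∎

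**Proof of Theorem A(3).** For $n=1$, take $c_p=\operatorname{fpt}(x_1)=1$.

For $n\ge2$ we use the standard example $f=x_1^d+\dots+x_n^d$ with $d>n$. By Dirichlet's theorem there are infinitely many primes $p=qd-1$. For such $p$, every monomial of $f^{n(q-1)+1}$ is divisible by some $x_j^{qd}$, so this power lies in $\mathfrak m^{[p]}$.

On the other hand, $n(q-1)<p$. Hence $(x_1\cdots x_n)^{d(q-1)}$ has nonzero coefficient in $f^{n(q-1)}$, and this power is not in $\mathfrak m^{[p]}$. By (T3), the threshold $c_p=\operatorname{fpt}(f)$ satisfies
$$\frac{n(q-1)}p<c_p\le\frac{n(q-1)+1}p=\frac nd-\frac{n-1-n/d}{p}.\tag{5.2}$$
Thus $c_p\to n/d$ and $p(n/d-c_p)\ge n-1-n/d$. Since $d$ can be arbitrarily large, no constant smaller than $n-1$ works. ∎

**Proof of Theorem A(4).** Suppose, after passing to a subsequence, that $c_i=\operatorname{fpt}(\mathfrak a_i)>c$ for all $i$. By (5.1), the limit ideal satisfies $\operatorname{lct}(\mathfrak a)=c$, and $c>0$ because $0\in\mathrm{Lct}_{n-1}$. Let $v$ be a divisorial valuation computing this threshold.

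Suppose that the center of $v$ is a prime $\mathfrak q\ne\mathfrak m$. Then $c=\operatorname{lct}(\mathfrak a\widehat{R_{\mathfrak q}})$, and $\widehat{R_{\mathfrak q}}$ is a power series ring in at most $n-1$ variables over a field of characteristic zero. This gives $c\in\mathrm{Lct}_{n-1}$, contrary to assumption.

So $v$ is centered at $\mathfrak m$. For large $d$ we then have $v(\mathfrak a+\mathfrak m^d)=v(\mathfrak a)$, and hence $\mathcal J((\mathfrak a+\mathfrak m^d)^c)\ne R$. By (2.2) and (2.1),
$$c_i\le\operatorname{fpt}(\mathfrak a_i+\mathfrak m^d)\le c$$
for almost all $i$, a contradiction. ∎

**Proof of Corollary B.** Let $C>n-1$, and suppose that $c_i+C/p_i$ is strictly increasing, with $c_i\in T_{n,1}(p_i)$. This sequence is bounded; call its limit $c$. After passing to a subsequence, either $p_i$ is constant or $p_i\to\infty$. The first case contradicts Sato's theorem that $T_{n,1}(p)$ satisfies ACC. In the second case $c_i\to c$ and $p_i(c-c_i)>C$ for all $i$, which contradicts Theorem A(1).

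Now let $C<n-1$. If $n=1$, the sequence $1+C/p$ is strictly increasing. If $n\ge2$, choose $d>n$ with $C<n-1-n/d$. By (5.2), the numbers $c_p+C/p$ are smaller than $n/d$ and converge to $n/d$. So they contain a strictly increasing subsequence. ∎

**Proof of Corollary C.** Let $c_i\in T_{n,\ell}(0)$ converge to $c$. By Theorem A(2), there are primes $p_i\to\infty$ and $c_i'\in T_{n,\ell}(p_i)$ with $c_i'\to c$. Theorem A(1) gives $c\in T_{n,\ell}(0)$. So the set is closed.

The set is bounded, so a strictly increasing sequence $(c_i)$ in it would have a limit $c$. By Theorem A(2), we could choose primes $p_i\to\infty$ and $c_i'\in T_{n,\ell}(p_i)$ with
$$p_i(c-c_i)\ge2n\qquad\text{and}\qquad|c_i'-c_i|<\tfrac12(c-c_i).$$
Then $c_i'\to c$ and $p_i(c-c_i')>n$ for all $i$. This contradicts Theorem A(1). ∎
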